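\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}
\newtheorem{asmp}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\theta^\star}
\newcommand{\lo}{\underline\omega}
\newcommand{\hi}{\bar\omega}
\newcommand{\E}{\mathsf{E}}

\title{Gibbs posterior concentration rates under heavy tails\\ and arbitrary learning rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibbs posterior concentration rates can be read off from prior mass alone, provided that the excess loss obeys an exponential moment bound and the learning rate is below an unknown threshold. We remove both requirements for convex losses and log-concave priors. Our bounds are non-asymptotic and dimension-free, use no sieve or entropy condition, and hold simultaneously over any compact range of learning rates. In least squares regression, a weak fourth moment of the errors is necessary and sufficient for prior mass to determine the rate under every log-concave prior. For arbitrary losses and priors, we give a necessary and sufficient replacement for the exponential bound, and we show that neither requirement can simply be dropped. Further applications include quantile regression under one moment, ordinary Bayesian density estimation, and adaptation to smoothness.
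\end{abstract}

\section{Introduction}

A Gibbs posterior updates a prior for a risk minimizer, such as a regression curve, without a model for the rest of the data distribution \citep{zhang,bissiri}. A loss takes the place of the negative log-likelihood, and a learning rate sets its weight against the prior. The attraction is that little is assumed about the data, so the supporting theory should assume little too.

\citet{sm} proved a general concentration theorem in which the prior mass near the target determines the rate. It has two costs: the excess loss must be of sub-exponential type, and the learning rate must lie below a threshold that depends on the unknown distribution. For a practical example, consider a median regression curve for a heavy-tailed response, fitted with the check loss, a Gaussian process prior, and a learning rate tuned for coverage as in \citet{sm19}. The exponential bound fails here, and nothing keeps the tuned rate below the threshold. The usual remedies are to clip the loss, truncate the prior, or send the learning rate to zero.

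We show that no remedy is needed when the loss is convex and the prior is log-concave. This class of priors includes Gaussian processes, Laplace and other $p$-exponential series priors, and their restrictions to convex sets. Our main result, Theorem~\ref{thm:main}, gives the same rate as \citet{sm} for the unmodified posterior, under polynomial moments, and for all learning rates in any fixed compact range at once. The number of moments does not grow with the complexity of the problem. Four suffice for least squares and one for quantile regression, and the threshold four is exact.

Some restriction on the prior is unavoidable, since both improvements are false for general priors (Proposition~\ref{prop:sharp}). In that generality, Theorem~\ref{thm:iff} strengthens the theorem of \citet{sm} to a necessary and sufficient condition.

Section~\ref{S:back} fixes notation and reviews earlier work. Section~\ref{S:main} gives the conditions and the main result, and Section~\ref{S:ext} treats hierarchical and arbitrary priors. Examples and lower bounds are in Section~\ref{S:ex}, and Section~\ref{S:end} concludes. Proofs are in the appendices.

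\section{Background on Gibbs posteriors}
\label{S:back}

\subsection{Notation and definitions}

Let $U_1,\ldots,U_n$ be iid from $P$, with joint law $P^n$, and write $\mu f$ for $\int f\,d\mu$. The parameter space $\Theta$ is a convex Borel subset of a separable Banach space. The loss $\ell_\theta(u)$ is real-valued and jointly measurable, and $\ts\in\Theta$ minimizes the risk. Put
\[
L_\theta=\ell_\theta-\ell_{\ts},\qquad m(\theta)=PL_\theta\ge0,\qquad v(\theta)=\mathrm{Var}_P\,L_\theta,\qquad S_n(\theta)=\sum_{i=1}^nL_\theta(U_i).
\]
The Gibbs posterior with prior $\Pi$ and learning rate $\omega>0$ is
\[
\Pi_n^\omega(d\theta)\propto e^{-\omega S_n(\theta)}\,\Pi(d\theta).
\]
The prior may depend on $n$. Let $d(\theta)\in[0,\infty)$ be a measurable divergence of $\theta$ from $\ts$.

\begin{definition}
The posterior \emph{concentrates at rate} $\eps_n$ if $P^n\Pi_n^\omega(d>M_n\eps_n)\to0$ for every $M_n\to\infty$. It concentrates \emph{uniformly} if, for every compact $I\subset(0,\infty)$, this holds with $\sup_{\omega\in I}$ inside the expectation. We add ``with a constant $M$'' if $M_n$ can be taken constant, depending on $I$.
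\end{definition}

Uniform concentration covers every data-dependent learning rate that lies in a fixed compact interval with probability tending to one.

\begin{definition}
A Borel probability measure $\Lambda$ is \emph{log-concave} if $\Lambda(C)\ge\Lambda(A)^{1-t}\Lambda(B)^t$ for all $t\in(0,1)$ and all Borel sets with $C\supseteq(1-t)A+tB$.
\end{definition}

Gaussian measures and laws of convergent series with independent log-concave coefficients are log-concave \citep{borell}. For log-concave $\Lambda$ and non-negative Borel functions $f,g,h$, the Pr\'ekopa--Leindler inequality says that
\begin{equation}
\label{eq:PL}
h((1-t)x+ty)\ge f(x)^{1-t}g(y)^t\ \text{ for all }x,y\quad\Longrightarrow\quad\Lambda h\ge(\Lambda f)^{1-t}(\Lambda g)^t.
\end{equation}
This follows from the version for Lebesgue measure on the line \citep{prekopa}, applied to $s\mapsto e^s\Lambda(f>e^s)$ and its analogues for $g$ and $h$. Log-concavity is preserved by continuous affine maps. By \eqref{eq:PL}, it is also preserved by reweighting with $e^{-V}$ for convex $V$.

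\subsection{Relation to earlier results}

Theorem~3.2 of \citet{sm} assumes that, for some $\omega_0,K,r>0$,
\begin{equation}
\label{eq:SE}
Pe^{-\omega_0L_\theta}\le e^{-K\omega_0d(\theta)^r},\qquad\theta\in\Theta.
\end{equation}
(Their Condition~1 amounts to this, with $d$ capped at a small constant.) It also assumes that $n\eps_n^r\to\infty$ and
\begin{equation}
\label{eq:PM}
\Pi(G_n)\ge e^{-C_1n\eps_n^r},\qquad G_n=\{\theta:m(\theta)\vee v(\theta)\le\eps_n^r\}.
\end{equation}
The conclusion is concentration at rate $\eps_n$, with a constant $M$, for $\omega\le\omega_0$.

Related exponential conditions underlie \citet{zhang}, \citet{bpy} and, recently, \citet{wy}. \citet{mildner} allows dependent data and non-additive losses, but keeps an assumption on the expected exponentiated excess loss and assumes deviation bounds on the shells of a sieve. Polynomial tails are treated by \citet{gm} and by \citet[Section~4.2]{sm}; in their heavy-tailed regression examples the learning rate vanishes and the concentration rate slows by a power of $n$. \citet{ac} and \citet{baraud} obtain robustness by constructing different posteriors.

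Large learning rates, including that of ordinary Bayes, are usually handled by tests and entropy bounds \citep{ggv,kv}. For Gaussian priors, prior mass implies the required entropy bound \citep{vvz}. For $p$-exponential priors, the same method produces an extra term that can slow the rate \citep{adh}. Parametric results that exploit convexity or allow data-driven learning rates include \citet{miller}, \citet{brunel} and \citet{ray}. We know of no earlier theorem that derives the rate from prior mass for all log-concave priors, either at arbitrary learning rates or under polynomial tails.

\section{Asymptotic concentration rates}
\label{S:main}

\subsection{Conditions}

The first condition splits the excess loss into a light part, which satisfies \eqref{eq:SE}, and a convex part, which may be heavy-tailed.

\begin{condition}
\label{c:tail}
There are constants $\omega_0,K,r>0$ and $\gamma\in[0,1]$, a measurable function $F(u)\in[0,\infty)$, and a jointly measurable decomposition $L_\theta=Q_\theta+H_\theta$, with $H_\theta(u)$ convex in $\theta$ and $H_\theta\ge-F$, such that for all $\theta\in\Theta$,
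\begin{align}
Pe^{-\omega_0Q_\theta}&\le e^{-K\omega_0d(\theta)^r},\label{eq:light}\\
P\bigl(e^{-\omega_0H_\theta}\wedge e\bigr)+10\,P\bigl[(\omega_0F)^{1+\gamma}\,1\{\omega_0|H_\theta|>1\}\bigr]&\le1.\label{eq:heavy}
\end{align}
\end{condition}

Taking $H=F=0$ and $\gamma=1$ recovers \eqref{eq:SE}. In \eqref{eq:heavy} the exponential is capped at $e$, and the price of the cap is only a polynomial moment of $F$. The decomposition and the cap are used in the analysis only; the posterior is not modified.

\begin{condition}
\label{c:convex}
The loss is convex in $\theta$, and there is $\kappa>0$ such that, for all $u$ and all $\theta,\theta'\in\Theta$ with midpoint $\bar\theta$,
\begin{equation}
\label{eq:mid}
\kappa\,d(\theta)^r\le2K\{d(\bar\theta)^r+d(\theta')^r\}+\{\ell_\theta(u)+\ell_{\theta'}(u)-2\ell_{\bar\theta}(u)\}.
\end{equation}
\end{condition}

The last term is non-negative by convexity. If $d$ is an even, subadditive function of $\theta-\ts$, such as a norm or a truncated norm, then $d(\theta)\le2d(\bar\theta)+d(\theta')$. In that case \eqref{eq:mid} holds for every convex loss, with $\kappa=2K3^{-r}$.

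\subsection{Main result}

Fix any $0<\lo\le\hi<\infty$ and $C_1>0$, and put
\[
a=\max\{1,\,4\hi/\omega_0-1\},\qquad\Gamma=4+C_1(4/\omega_0+1/\lo).
\]
Let $\Pi^{[a]}$ be the law of $\ts+a(\theta-\ts)$ when $\theta\sim\Pi$.

\begin{theorem}
\label{thm:main}
Suppose Conditions~\ref{c:tail} and \ref{c:convex} hold, $\Pi$ is log-concave, and $\Pi^{[a]}(\Theta)=1$. Let $n\ge1$ and $\eps_n>0$.
\begin{enumerate}
\item[(a)] If $\Pi^{[a]}(m\le\eps_n^r)\ge e^{-C_1n\eps_n^r}$, then
\[
P^n\sup_{\omega\in[\lo,\hi]}\int d(\theta)^r\,\Pi_n^\omega(d\theta)\le\frac\Gamma\kappa\,\eps_n^r.
\]
\item[(b)] If $\gamma>0$ and $\Pi^{[a]}(G_n)\ge e^{-C_1n\eps_n^r}$, then, outside an event of probability at most $\alpha_n=(n\eps_n^r)^{-1}+C_\gamma(\omega_0n\eps_n^r)^{-\gamma}$,
\[
\Pi_n^\omega(d>M\eps_n)\le\exp\{-\omega(\kappa M^r-\Gamma-3)n\eps_n^r\}\quad\text{for all $M>0$ and $\omega\in[\lo,\hi]$}.
\]
The constant $C_\gamma$ depends only on $\gamma$.
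\end{enumerate}
\end{theorem}

The requirement $\Pi^{[a]}(\Theta)=1$ is automatic when $\Theta$ is a linear space or $a=1$. If $\hi\le\omega_0/2$, then $a=1$ and the prior condition in (b) is exactly \eqref{eq:PM}. For larger $\hi$, dilation multiplies the radius of a norm ball by $a$, so in the examples below it changes only constants. Thus $\omega_0$ no longer limits the learning rate, and the analyst need not know it. Part (a) gives rate $\eps_n$ by Markov's inequality, with no variance condition. Part (b) gives a constant $M$, and for $\gamma=1$ its error probability has the same order, $(n\eps_n^r)^{-1}$, as in \citet{sm}.

The proof has two steps. First, the Gibbs measures built from $H$ stay log-concave as observations are added, and a convex function has an exponential lower tail under a log-concave measure. This tail, in $\theta$, substitutes for the missing exponential tail in $u$. The tail estimate is a variant of Borell's lemma \citep{borell}, and it yields a version of the pseudoprobability convexity inequality of \citet{ve} that is restricted to log-concave mixing measures. Second, \eqref{eq:PL} bounds the partition function at a large learning rate by the partition function of a dilated prior at a small one. The first step holds for every log-concave prior, so it applies after dilation.

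\section{Extensions}
\label{S:ext}

\subsection{Hierarchical priors}

Adaptation usually calls for a mixture of log-concave priors. Most components will put almost no mass near $\ts$. It is enough that each has some mass near a center of its own, relative to its weight.

\begin{theorem}
\label{thm:mix}
Suppose $\Theta$ is a linear space and Conditions~\ref{c:tail} and \ref{c:convex} hold with $\gamma>0$. Let $\Pi=\sum_{j=1}^N\pi_j\Lambda_j$ satisfy \eqref{eq:PM}, where $\pi_j>0$ and each $\Lambda_j$ is log-concave. Suppose there are $c_j\in\Theta$ with
\begin{equation}
\label{eq:comp}
\Lambda_j\{\theta:\ts+a(\theta-c_j)\in G_n\}\ge\pi_j^{1/(a+1)}e^{-C_1n\eps_n^r},\qquad j=1,\ldots,N.
\end{equation}
Then the bound in Theorem~\ref{thm:main}(b), multiplied by $N$, holds outside an event of probability at most $(N+1)\alpha_n$.
\end{theorem}

\subsection{Arbitrary losses and priors}

The next result uses neither convexity nor log-concavity. Let $\mathcal P_n(C_1)$ be the set of priors that satisfy \eqref{eq:PM} and for which the posterior is almost surely defined.

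\begin{theorem}
\label{thm:iff}
Fix $\omega,r>0$ and suppose $n\eps_n^r\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $C_1>0$ there is $M$ such that $\sup_{\Pi\in\mathcal P_n(C_1)}P^n\Pi_n^\omega(d>M\eps_n)\to0$.
\item[(ii)] For every $C>0$ there are $M$ and events $E_n$, with $P^n(E_n)\to1$, such that for all large $n$,
\[
\sup_{\theta:\,d(\theta)>M\eps_n}P^n\bigl[e^{-\omega S_n(\theta)}1_{E_n}\bigr]\le e^{-Cn\eps_n^r}.
\]
\end{enumerate}
\end{theorem}

For $\omega\le\omega_0$, \eqref{eq:SE} gives (ii) with $E_n$ the whole sample space, so this contains Theorem~3.2 of \citet{sm}. The containment is strict. For a real mean under squared-error loss with $r=2$, take $E_n=\{|\bar U_n-\ts|\le\eps_n\}$; then (ii) holds for every $\omega$ as soon as the variance is finite. The equivalence is in the spirit of the minimax characterization of tests in \citet{lecam} and the necessary conditions for consistency in \citet{barron}.

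\section{Examples}
\label{S:ex}

Throughout this section, $\Theta$ is a separable Banach space of bounded measurable functions with the supremum norm, $\eps_n\to0$ and $n\eps_n^2\to\infty$. We use the prior mass condition
\begin{equation}
\label{eq:ball}
\Pi(\|\theta-\ts\|_q\le\eps_n)\ge e^{-C_1n\eps_n^2},
\end{equation}
where $q=\infty$ is the supremum norm and $q=2$ is the $L_2$ norm for the covariate distribution. For instance, suitable Gaussian priors on $C[0,1]$ satisfy it with $q=\infty$ and $\eps_n\asymp n^{-\alpha/(2\alpha+1)}$ when $\ts$ is $\alpha$-H\"older \citep{vvz}.

In the regression examples, $U=(X,Y)$, $\xi=Y-\ts(X)$, and
\[
d(\theta)^2=P\bigl[\{\theta(X)-\ts(X)\}^2\wedge1\bigr].
\]
This is equivalent to the $L_2$ distance on uniformly bounded sets of functions. In general, it controls the $L_2$ error of a posterior draw truncated at any fixed level above $\|\ts\|_\infty$. Nothing is assumed about the distribution of $X$.

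\subsection{Mean regression curve}

Take $\ell_\theta(x,y)=\{y-\theta(x)\}^2$.

\begin{asmp}
\label{a:ls}
Almost surely, $\E(\xi\mid X)=0$ and $P(|\xi|>s\mid X)\le(\sigma/s)^{4+2\gamma}$ for all $s>0$, where $\sigma\ge1$ and $\gamma\in[0,1]$ are constants.
\end{asmp}

\begin{proposition}
\label{prop:ls}
Under Assumption~\ref{a:ls}, if $\Pi$ is log-concave and satisfies \eqref{eq:ball} with $q=2$, then the Gibbs posterior concentrates uniformly at rate $\eps_n$. If $\gamma>0$ and \eqref{eq:ball} holds with $q=\infty$, then it does so with a constant $M$.
\end{proposition}

So heavy tails cost nothing in the rate. The regression function may be infinite-dimensional and the errors heteroscedastic. The moment bound is conditional on $X$, whereas the heavy-tailed example of \citet{sm} uses a marginal bound in a fixed-dimensional model.

For the converse, let $X$ be uniform on $(0,1]$, and let $\Theta$ be the uniform closure of the left-continuous step functions with rational jump points.

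\begin{proposition}
\label{prop:sharp}
Let $\ts=0$, and let $\xi$ be independent of $X$ with mean zero and finite, positive variance. Fix $\omega>0$.
\begin{enumerate}
\item[(a)] If $\sup_{s>0}s^4P(|\xi|>s)=\infty$, there are log-concave priors that satisfy \eqref{eq:ball} with $q=2$ and $\eps_n=n^{-1/4}$, but whose posteriors do not concentrate at rate $\eps_n$.
\item[(b)] If $\xi$ is not sub-Gaussian, there are priors with $\Pi(\{\ts\})\ge1/2$ and a sequence $\eps_n\to0$, with $n\eps_n^2\to\infty$, such that the posteriors do not concentrate at rate $\eps_n$.
\item[(c)] If $\omega(P|\xi|)^2>\log2$, there are priors with $\Pi(\{\ts\})=1/2$ whose posteriors are inconsistent.
\end{enumerate}
\end{proposition}

Together, Propositions~\ref{prop:ls} and \ref{prop:sharp}(a) give an exact threshold in this model. At any fixed learning rate, \eqref{eq:ball} with $q=2$ implies rate $\eps_n$ for all log-concave priors \emph{if and only if} $\sup_ss^4P(|\xi|>s)<\infty$. By (b) and (c), general priors require both sub-Gaussian errors and a small learning rate. The construction in (c) follows the overfitting idea of \citet{bsw} and \citet{gl}.

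\subsection{Quantile regression curve}

Take $\ell_\theta(x,y)=\rho_\tau(y-\theta(x))$, where $\rho_\tau(z)=z(\tau-1\{z<0\})$ and $\tau\in(0,1)$.

\begin{asmp}
\label{a:qr}
There are constants $f_0,f_1,\sigma>0$, $\delta_0\in(0,1]$ and $\gamma\in[0,1]$ such that, almost surely:
\begin{enumerate}
\item $P(\xi\le0\mid X)=\tau$ and $\E(|\xi|^{1+\gamma}\mid X)\le\sigma^{1+\gamma}$;
\item the conditional density of $\xi$ is at most $f_1$, and is at least $f_0$ on $[-\delta_0,\delta_0]$.
\end{enumerate}
\end{asmp}

\begin{proposition}
\label{prop:qr}
Under Assumption~\ref{a:qr}, if $\Pi$ is log-concave and satisfies \eqref{eq:ball} with $q=2$, then the Gibbs posterior concentrates uniformly at rate $\eps_n$. If $\gamma>0$, then it does so with a constant $M$.
\end{proposition}

Proposition~8 of \citet{sm} needs no moment of $\xi$, but restricts the prior to $\|\theta\|_\infty\le\Delta_n$, takes $\omega_n\asymp\Delta_n^{-2}$, and loses a factor $\Delta_n^2$ in the rate. One moment removes all three features for log-concave priors. This covers the example in the introduction.

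\subsection{Density estimation}

The freedom in the learning rate is useful even for a correctly specified likelihood. Let $\Theta=C[0,1]$, $p_\theta=e^\theta/\int_0^1e^\theta$ and $\ell_\theta=-\log p_\theta$. Suppose $P$ has density $p_{\ts}$, and let $d(\theta)$ be the Hellinger distance between $p_\theta$ and $p_{\ts}$.

\begin{proposition}
\label{prop:dens}
If $\Pi$ is log-concave and satisfies \eqref{eq:ball} with $q=\infty$, then the Gibbs posterior concentrates uniformly at rate $\eps_n$, with a constant $M$. In particular, this holds for the ordinary posterior, $\omega=1$.
\end{proposition}

For $\omega=1$ and Gaussian priors this is due to \citet{vvz}. For $p$-exponential priors, \citet{adh} obtain a slower rate in this model because of the extra term in their entropy bound, and remark that it appears suboptimal. \citet{giordano} obtains optimal rates for rescaled Laplace priors by arguments specific to them. Proposition~\ref{prop:dens} removes the extra term for every log-concave prior.

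\subsection{Unknown smoothness}

For each $J\in\{1,2,4,\ldots\}$, take $f_{J,1},\ldots,f_{J,J}\in\Theta$ with $\sum_j|f_{J,j}|\le1$, as for B-splines. Suppose there are $\alpha,B>0$ such that, for every $J$, some $\beta\in[-B,B]^J$ satisfies $\|\sum_j\beta_jf_{J,j}-\ts\|_\infty\le BJ^{-\alpha}$. Give $J\le n$ the prior weight $\pi_J\propto e^{-J\log^2n}$ and, given $J$, use independent standard normal coefficients.

\begin{proposition}
\label{prop:adapt}
In each of the three preceding models, with $\gamma>0$ in the regression cases, the Gibbs posterior concentrates uniformly at rate $\eps_n=(n/\log^2n)^{-\alpha/(2\alpha+1)}$, with a constant $M$.
\end{proposition}

Neither the prior nor the learning rate uses knowledge of $\alpha$ or of the error distribution.

\section{Concluding remarks}
\label{S:end}

For convex losses and log-concave priors, prior mass determines the concentration rate under a few moments and at any fixed learning rate. Non-convex losses, such as misclassification error, are covered only by Theorem~\ref{thm:iff}.

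\citet{sm} conjecture that the learning rates produced by the calibration algorithm of \citet{sm19} preserve concentration. In the examples above, this holds whenever the algorithm's output stays in a fixed compact interval with probability tending to one. We have not shown that an unconstrained version of the algorithm has this property.

\appendix

\section{Proofs of the main theorems}

\subsection{Three lemmas}

\begin{lem}
\label{lem:cap}
Let $\mu$ be log-concave on $\Theta$, and let $f$ be a real convex Borel function with $f\ge-b$. Then
\[
\log\mu e^{-f}\le\log\mu(e^{-f}\wedge e)+9(b-1)_+\,\mu(|f|>1).
\]
\end{lem}

\begin{proof}
We may assume $b>1$. Put $q=\mu(|f|>1)$. If $q\ge(1+e^2)^{-1}$, then $9q\ge1$, and the claim follows from $e^{-f}\le e^{b-1}(e^{-f}\wedge e)$.

Otherwise $q/(1-q)\le e^{-2}$. For $s>1$ and $t=2/(s+1)$, convexity gives
\[
(1-t)\{f\le1\}+t\{f<-s\}\subseteq\{f<-1\}.
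\]
Hence $q\ge(1-q)^{1-t}\mu(f<-s)^t$, that is,
\[
\mu(f<-s)\le q\Bigl(\frac q{1-q}\Bigr)^{(s-1)/2}\le qe^{1-s}.
\]
It follows that
\[
\mu e^{-f}-\mu(e^{-f}\wedge e)=\int_1^be^s\mu(f<-s)\,ds\le eq(b-1).
\]
Since $\mu(e^{-f}\wedge e)\ge(1-q)/e\ge e/(1+e^2)$, the ratio of the two integrals is at most $1+(1+e^2)q(b-1)$. Take logarithms.
\end{proof}

For a probability measure $\Lambda$ on $\Theta$, define
\[
W(\Lambda)=\log\int\exp\bigl\{-\tfrac{\omega_0}2(S_n-Knd^r)\bigr\}\,d\Lambda.
\]

\begin{lem}
\label{lem:small}
Suppose Condition~\ref{c:tail} holds and $\Lambda$ is log-concave. Then $W(\Lambda)$ has an integrable positive part and $P^nW(\Lambda)\le0$. If $\gamma>0$, then $P^n\{W(\Lambda)>x\}\le c_\gamma x^{-\gamma}$ for all $x>0$, with $c_\gamma$ depending only on $\gamma$. Moreover, $m(\theta)\ge Kd(\theta)^r$ and $P(-L_\theta)_+\le3/\omega_0$ for all $\theta$.
\end{lem}

\begin{proof}
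By Cauchy--Schwarz, $2W(\Lambda)\le W_1+W_2$, where
\[
W_1=\log\int e^{-\omega_0\sum_iQ_\theta(U_i)+K\omega_0nd(\theta)^r}\Lambda(d\theta),\qquad W_2=\log\int e^{-\omega_0\sum_iH_\theta(U_i)}\Lambda(d\theta).
\]
Fubini's theorem and \eqref{eq:light} give $P^ne^{W_1}\le1$.

Put $f_i(\theta)=\omega_0H_\theta(U_i)$, and let $\mu_i$ be the probability measure proportional to $e^{-f_1-\cdots-f_i}\Lambda$, with $\mu_0=\Lambda$. These measures exist because $H\ge-F$, and they are log-concave because $H$ is convex. By telescoping, $W_2=\sum_i\log\mu_{i-1}e^{-f_i}$. Define
\begin{gather*}
A_i=\mu_{i-1}(e^{-f_i}\wedge e),\qquad B_i=\{\omega_0F(U_i)-1\}_+\,\mu_{i-1}(|f_i|>1),\\
\Delta_i=\int P\bigl[(\omega_0F)^{1+\gamma}1\{\omega_0|H_\theta|>1\}\bigr]\,\mu_{i-1}(d\theta),\qquad V=\sum_{i=1}^n\Delta_i.
\end{gather*}
Write $\E_{i-1}$ for expectation given $U_1,\ldots,U_{i-1}$. Then $\Delta_i$ is predictable and
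\[
\E_{i-1}A_i\le1-10\Delta_i,\qquad\E_{i-1}B_i\le\Delta_i,\qquad\E_{i-1}B_i^{1+\gamma}\le\Delta_i.
\]
The first bound is \eqref{eq:heavy} integrated against $\mu_{i-1}$. The others use $(b-1)_+\le b^{1+\gamma}$ for $b\ge0$ and $q^{1+\gamma}\le q$ for $q\in[0,1]$. By Lemma~\ref{lem:cap}, $W_2\le W_3+W_4$, where
\[
W_3=\sum_i\log A_i+10V,\qquad W_4=9\sum_iB_i-10V.
\]
Since $\E_{i-1}(A_ie^{10\Delta_i})\le1$, we have $P^ne^{W_3}\le1$. Since $V\le n/10$, the variable $W_4$ is integrable, with $P^nW_4\le0$ and $P^n(W_4)_+\le9n/10$. Jensen's inequality for $W_1$ and $W_3$ now gives $P^nW(\Lambda)\le0$, and we also have $P^nW(\Lambda)_+\le1+9n/20$. Taking $n=1$ and $\Lambda$ a point mass proves the last sentence of the lemma.

For the tail bound, $W_1$ and $W_3$ have exponential tails, so it suffices to treat $W_4$. Fix $y>0$ and consider the event
\[
D_y=\Bigl\{9\sum_i(B_i-\Delta_i)>y,\ V\le2y\Bigr\}.
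\]
The indicators $I_i=1\{\Delta_1+\cdots+\Delta_i\le2y\}$ are predictable, equal one on $D_y$, and satisfy $\sum_iI_i\Delta_i\le2y$. By Markov's inequality, the probability that some $I_iB_i$ exceeds $y$ is at most $2y^{-\gamma}$.

Let $B_i'=I_iB_i1\{B_i\le y\}$. The martingale sum $\sum_i(B_i'-\E_{i-1}B_i')$ has variance at most $y^{1-\gamma}\cdot2y$. It exceeds $y/9$ on $D_y$ unless some $I_iB_i>y$. Chebyshev's inequality therefore gives $P^n(D_y)\le164y^{-\gamma}$.

Finally, if $W_4>x$, then $9\sum_i(B_i-\Delta_i)>x+V$, so $D_y$ occurs for the $y=2^lx$, $l\ge0$, with $y\le x+V<2y$. Summing over $l$ gives $P^n(W_4>x)\le164x^{-\gamma}/(1-2^{-\gamma})$.
\end{proof}

From now on, increase $\hi$ to $\omega_0/2$ if it is smaller. This leaves $a$ and $\Gamma$ unchanged, and gives $\hi=(a+1)\omega_0/4$.

\begin{lem}
\label{lem:transfer}
Suppose Conditions~\ref{c:tail} and \ref{c:convex} hold. Let $T\theta=\ts+a(\theta-c)$ for some point $c$, and let $\Lambda$ be log-concave on $\Theta$ with $\Lambda(T^{-1}\Theta)=1$. Let $G\subseteq\{m\le\delta\}$ be a Borel set with $q=\Lambda(T^{-1}G)>0$. For $\theta\sim\Lambda$, let $\nu$ be the law of $T\theta$ given $T\theta\in G$, and let $\Lambda'$ be the law of $(\theta+T\theta)/2$. Then $\Lambda'$ is log-concave on $\Theta$ and, almost surely, for all $0<\omega\le\hi$,
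\[
\frac1\omega\log\int e^{-\omega(S_n-\kappa nd^r)}\,d\Lambda\le\frac4{\omega_0}\{W(\Lambda')-\log q\}+\nu S_n+2n\delta.
\]
\end{lem}

\begin{proof}
The left side is non-decreasing in $\omega$ by Jensen's inequality, so take $\omega=\hi$. By Lemma~\ref{lem:small}, $P|L_\theta|$ is bounded on $G$, so $\nu S_n$ is well defined and integrable.

Put $t=1/(a+1)$, so that $t\hi=\omega_0/4$. The set $C=\Theta\cap T^{-1}\Theta$ is convex and $\Lambda(C)=1$. For $x,y\in C$ and $z=(1-t)x+ty$, we have $(a+1)z=ax+y$. Hence
\[
w:=\tfrac12(z+Tz)=\tfrac12(y+Tx).
\]
Apply \eqref{eq:mid} with $\theta=y$ and $\theta'=Tx$, sum over the observations, and multiply by $\omega_0/4$. This gives
\[
\tfrac{\omega_0}2\{S_n(w)-Knd(w)^r\}\le t\hi\{S_n(y)-\kappa nd(y)^r\}+\Psi(Tx),\qquad\Psi=\tfrac{\omega_0}4(S_n+2Knd^r).
\]
The left side depends on $(x,y)$ only through $z$. So \eqref{eq:PL}, with all three functions set to zero off $C$, gives
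\[
W(\Lambda')\ge t\log\int e^{-\hi(S_n-\kappa nd^r)}\,d\Lambda+(1-t)\log\int e^{-\Psi(Tx)/(1-t)}\,\Lambda(dx).
\]
Restrict the last integral to $T^{-1}G$ and use Jensen's inequality. The last term is then at least $\log q-\nu\Psi$. Since $Kd^r\le m\le\delta$ on $G$, we have $\nu\Psi\le\frac{\omega_0}4(\nu S_n+2n\delta)$. Divide by $t\hi=\omega_0/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\delta=\eps_n^r$. Apply Lemma~\ref{lem:transfer} with $\Lambda=\Pi$ and $c=\ts$, taking $G=\{m\le\delta\}$ for (a) and $G=G_n$ for (b). Then $-\log q\le C_1n\delta$. The lemma also shows that, almost surely, the posterior is defined for all $\omega\le\hi$.

Convexity and $S_n(\ts)=0$ give $S_n(\theta)\le S_n(T\theta)/a$. Restricting to $T^{-1}G$ and using Jensen's inequality, we get
\[
-\frac1\omega\log\int e^{-\omega S_n}\,d\Pi\le\frac{C_1n\delta}\omega+\frac{\nu S_n}a.
\]
Adding this to the bound in Lemma~\ref{lem:transfer} shows that, for all $\omega\in[\lo,\hi]$,
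\begin{equation}
\label{eq:key}
\frac1\omega\log\int e^{\omega\kappa nd^r}\,d\Pi_n^\omega\le\Xi:=\frac4{\omega_0}W(\Lambda')+\Bigl(1+\frac1a\Bigr)\nu S_n+(\Gamma-2)n\delta.
\end{equation}
The random variable $\Xi$ does not depend on $\omega$.

For (a), the left side of \eqref{eq:key} is at least $\kappa n\int d^r\,d\Pi_n^\omega$ by Jensen's inequality. Lemma~\ref{lem:small} and $P^n\nu S_n\le n\delta$ give $P^n\Xi\le\Gamma n\delta$.

For (b), $\mathrm{Var}(\nu S_n)\le n\int v\,d\nu\le n\delta$, so
\begin{equation}
\label{eq:cheb}
P^n(\nu S_n>2n\delta)\le(n\delta)^{-1}.
\end{equation}
By Lemma~\ref{lem:small}, $W(\Lambda')>\omega_0n\delta/4$ has probability at most $4^\gamma c_\gamma(\omega_0n\delta)^{-\gamma}$. Outside these two events, $\Xi\le(\Gamma+3)n\delta$. Markov's inequality under $\Pi_n^\omega$ finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:mix}}

Put $\delta=\eps_n^r$. Apply Lemma~\ref{lem:transfer} to each $\Lambda_j$, with $c=c_j$ and $G=G_n$, and call the resulting measures $\nu_j$ and $\Lambda_j'$. Let $\nu_0=\Pi(\cdot\mid G_n)$. As in the previous proof, outside an event of probability $(N+1)\alpha_n$, we have $\nu_jS_n\le2n\delta$ for $0\le j\le N$ and $W(\Lambda_j')\le\omega_0n\delta/4$ for $1\le j\le N$. Since $4\hi/\omega_0=a+1$, condition \eqref{eq:comp} then gives
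\[
\pi_j\int e^{-\hi(S_n-\kappa nd^r)}\,d\Lambda_j\le\exp\{\hi(5+4C_1/\omega_0)n\delta\}.
\]
Sum over $j$ and use Jensen's inequality to pass to $\omega\le\hi$:
\[
\int e^{-\omega(S_n-\kappa nd^r)}\,d\Pi\le N\exp\{\omega(5+4C_1/\omega_0)n\delta\}.
\]
The denominator is at least $\Pi(G_n)e^{-\omega\nu_0S_n}\ge e^{-(C_1+2\omega)n\delta}$. So, for $\omega\in[\lo,\hi]$, we get $\int e^{\omega\kappa nd^r}d\Pi_n^\omega\le Ne^{\omega(\Gamma+3)n\delta}$. Apply Markov's inequality.\qed

\subsection{Proof of Theorem~\ref{thm:iff}}

Write $k=n\eps_n^r$ and $A=\{d>M\eps_n\}$.

Assume (ii), and take $C=C_1+2\omega+1$. By \eqref{eq:cheb} with $\nu=\Pi(\cdot\mid G_n)$, the denominator is at least $e^{-(C_1+2\omega)k}$ outside an event of probability $1/k$. Fubini's theorem gives
\[
P^n\Pi_n^\omega(A)\le P^n(E_n^c)+k^{-1}+e^{-k}
\]
for every $\Pi\in\mathcal P_n(C_1)$, which proves (i).

Assume (i). Given $C$, take $C_1=C+1$, and let $\eta_n\to0$ be the supremum in (i). We may assume $A$ is non-empty. Put $b=e^{-Ck}$ and $f_\theta=b^{-1}e^{-\omega S_n(\theta)}$. For a finitely supported probability $\mu$ on $A$, the prior $(b\delta_{\ts}+\mu)/(1+b)$ belongs to $\mathcal P_n(C_1)$ once $k\ge\log2$. Its posterior gives $A$ mass at least $f_\mu/(1+f_\mu)$, where $f_\mu=\int f_\theta\,d\mu$. Hence $P^n(f_\mu\wedge1)\le2\eta_n$.

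Let $\mathcal W$ be the set of $[0,1]$-valued functions of the sample. It is convex and weakly compact in $L_2(P^n)$. For an integer $l\ge1$, set
\[
\Upsilon_l(w,\mu)=P^n\Bigl[w\int(f_\theta\wedge l)\,d\mu+1-w\Bigr].
\]
This is affine in each argument and weakly continuous in $w$. Pointwise minimization gives $\min_w\Upsilon_l(w,\mu)\le P^n(f_\mu\wedge1)\le2\eta_n$. By the minimax theorem \citep{fan}, the weakly closed set $\{w\in\mathcal W:\sup_\mu\Upsilon_l(w,\mu)\le2\eta_n\}$ is non-empty. These sets decrease with $l$, so they have a common element $w$. By monotone convergence,
\[
P^n[wf_\theta+1-w]\le2\eta_n\quad\text{for all }\theta\in A.
\]
For $E_n=\{w\ge1/2\}$, this gives $P^n(E_n^c)\le4\eta_n$ and $P^n[e^{-\omega S_n(\theta)}1_{E_n}]\le4\eta_nb$, which proves (ii).\qed

\section{Proofs for the examples}

In the regression proofs, $h=\theta(X)-\ts(X)$ and $\E$ denotes expectation given $X$. We verify \eqref{eq:heavy} conditionally on $X$, using
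\begin{equation}
\label{eq:quad}
e^{-f}\wedge e\le1-f+f^2,\qquad f\in\mathbb R.
\end{equation}
Condition~\ref{c:convex} holds in both regression models because $d$ is a truncated norm.

\subsection{Proof of Proposition~\ref{prop:ls}}

Here $L_\theta=h^2-2\xi h$. Take
\[
Q=h^2/2,\qquad H=h^2/2-2\xi h,\qquad F=2\xi^2,\qquad\omega_0=c/\sigma^2,\quad c=10^{-4}.
\]
Since $e^{-s/2}\le1-(s\wedge1)/3$ for $s\ge0$, and $\omega_0\le1$, \eqref{eq:light} holds with $r=2$ and $K=1/3$.

Put $z=\omega_0^{1/2}h$ and $\zeta=\omega_0^{1/2}\xi$. Then $f:=\omega_0H=z^2/2-2\zeta z$ and $(\omega_0F)^{1+\gamma}\le4|\zeta|^{2+2\gamma}$. Integrating the tail bound in Assumption~\ref{a:ls} gives
\[
\E\zeta^2\le2c,\qquad\E|\zeta|^{2+2\gamma}\le4c,\qquad\E\bigl[|\zeta|^{2+2\gamma}1\{|\zeta|>s\}\bigr]\le3c^2/s^2.
\]
Suppose $|z|\le1$. Then $\E f=z^2/2$ and $\E f^2\le z^2/4+8cz^2$, and $|f|>1$ implies $|\zeta z|>1/4$. By \eqref{eq:quad}, the left side of \eqref{eq:heavy} is at most $1-z^2(1/4-8c-1920c^2)\le1$.

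Suppose $|z|>1$. Then $f\ge1/4$ unless $|\zeta|>1/8$, which has probability at most $128c$. The left side of \eqref{eq:heavy} is at most $e^{-1/4}+128ec+160c<1$. So Condition~\ref{c:tail} holds.

Finally, $m(\theta)=Ph^2$ and $v(\theta)\le Ph^4+8\sigma^2Ph^2$. Dilation multiplies $h$ by $a$. So \eqref{eq:ball} gives the prior condition of Theorem~\ref{thm:main}(a) when $q=2$, and that of (b) when $q=\infty$, with $\eps_n$ replaced by a constant multiple.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $I_0=(0,1/2]$, and split $(1/2,1]$ into $N=n^3$ equal cells $I_1,\ldots,I_N$. All priors are supported on the functions $\theta=\sum_{j=0}^N\beta_j1_{I_j}$. In (a) and (b) we work along a subsequence of sample sizes, and use the point mass at $0$ for the other $n$. Write $p(s)=P(|\xi|>s)$.

Let $z=z_n\to\infty$ be deterministic. Let $n_0$ be the number of observations in $I_0$, and let $\Sigma_0$ be the sum of their errors. With probability tending to one,
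\begin{equation}
\label{eq:typ}
\text{no cell $I_j$, $j\ge1$, holds two observations},\qquad\sum_i\xi_i^2\le2nP\xi^2,\qquad\Sigma_0^2\le zn_0.
\end{equation}
On this event, the contribution $n_0\beta_0^2-2\Sigma_0\beta_0$ of $I_0$ to $S_n$ lies in $[-z,\,2n\beta_0^2+z]$.

\medskip\noindent\emph{Part (a).}
For each integer $k$, choose $z\le k$ at which $s^4p(s)$ is at least half its supremum over $[0,k]$. As $k\to\infty$, we have $z\to\infty$, $z^4p(z)\to\infty$ and $p(z/16)\le2\cdot16^4p(z)$. Put $n=\lceil1/p(z)\rceil$, passing to a subsequence on which $n$ increases. Then $n=o(z^4)$, and $z^2=o(n)$ because the variance is finite.

Under $\Lambda$, let $\beta_0$ be uniform on $[0,1]$, and let $\beta_1,\ldots,\beta_N$ be independent of it and iid Laplace with rate $\lambda=\omega z/4$. Let $\Pi$ be $\Lambda$ conditioned on the convex cone
\[
C=\Bigl\{\max_{j\ge1}|\beta_j|\le8\sqrt n\,\beta_0\Bigr\}.
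\]
This prior is log-concave. With $\Lambda$-probability tending to one, $\max_{j\ge1}|\beta_j|\le1$ and $N^{-1}\sum_{j\ge1}\beta_j^2\le\eps_n^2$, because $\lambda\eps_n\to\infty$. If also $\beta_0\in[\eps_n/2,\eps_n]$, then $\beta\in C$ and $\|\theta\|_2\le\eps_n$. So $\Pi(\|\theta\|_2\le\eps_n)\ge\eps_n/4$ for large $n$, which gives \eqref{eq:ball}.

Consider the event that one observation lies outside $I_0$ and has an error of absolute size $y>z$, while all other errors have size at most $z/16$. Its probability is $\frac12np(z)\{1-p(z/16)\}^{n-1}$, which is bounded away from zero. We work on its intersection with \eqref{eq:typ}, and call that observation the outlier.

Let $A=\{\beta_0\le z/(128\sqrt n)\}$. On $A\cap C$ we have $|\beta_j|\le z/16$ for all $j\ge1$, so the outlier contributes a factor of at most $e^{\omega yz/8}$ to $e^{-\omega S_n}$. Each other occupied cell contributes, after integration, at most the Laplace moment generating function
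\[
(1-4\omega^2\xi_i^2/\lambda^2)^{-1}=(1-64\xi_i^2/z^2)^{-1}\le e^{128\xi_i^2/z^2}.
\]
Since $n/z^2=o(z^2)$,
\[
\int_{A\cap C}e^{-\omega S_n}\,d\Lambda\le\exp\{\omega yz/8+o(z^2)\}.
\]

For the denominator, restrict to the following product subset of $C$.
\begin{itemize}
\item The coefficient $\beta_0$ lies in $[z/(8\sqrt n),z/(4\sqrt n)]$. This has mass $e^{-o(z^2)}$, and $I_0$ then adds at most $z^2/8+z$ to $S_n$.
\item The outlier's coefficient has the sign of its error and size in $[z/2,z]$. This has mass at least $\frac14e^{-\omega z^2/8}$, and the outlier then adds at most $-yz/2$ to $S_n$.
\item All other coefficients lie in $[-z,z]$. By symmetry and Jensen's inequality, their joint contribution to the integral is at least $(1-Ne^{-\lambda z})e^{-2\omega n/\lambda^2}=e^{-o(z^2)}$.
\end{itemize}
Since $y>z$, it follows that
\[
\int_Ce^{-\omega S_n}\,d\Lambda\ge\exp\{\omega yz/2-\omega z^2/4-o(z^2)\}\ge\exp\{\omega yz/4-o(z^2)\}.
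\]
Hence $\Pi_n^\omega(A)\to0$ on an event whose probability is bounded away from zero. Outside $A$, we have $d(\theta)\ge\beta_0/\sqrt2>M_n\eps_n$, where $M_n=z/(256n^{1/4})\to\infty$.

\medskip\noindent\emph{Part (b).}
Choose $z\to\infty$ with $\log\{1/p(z)\}=o(z^2)$, and put $n=\lceil1/p(z)\rceil$. Again $z^2=o(n)$. Let $\Pi$ put mass $1/2$ on $0$, and spread the rest uniformly over the $2N$ functions
\[
\frac z{2\sqrt n}\,1_{I_0}\pm z\,1_{I_j},\qquad j=1,\ldots,N.
\]
With probability at least $1-e^{-1/2}-o(1)$, \eqref{eq:typ} holds and some observation outside $I_0$ has an error of size greater than $z$. One of these functions then has $S_n\le-z^2/2+z$. So $\Pi_n^\omega(\{0\})\le2Ne^{-\omega(z^2/2-z)}\to0$. Every other support point has $d(\theta)>M_n\eps_n$, with $\eps_n=(z/n)^{1/2}$ and $M_n=\sqrt z/4$.

\medskip\noindent\emph{Part (c).}
Put $b=P|\xi|$. Let $\Pi$ put mass $1/2$ on $0$, and otherwise take $\beta_0=0$ and $\beta_1,\ldots,\beta_N$ independent and uniform on $\{-b,b\}$. When no cell $I_j$, $j\ge1$, holds two observations, the posterior odds against $0$ are
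\[
\prod_{i:X_i\notin I_0}e^{-\omega b^2}\cosh(2\omega b\xi_i)\ge\exp\sum_{i:X_i\notin I_0}(2\omega b|\xi_i|-\omega b^2-\log2).
\]
The summands have mean $\omega b^2-\log2>0$, so the odds diverge in probability. Every non-zero support point has $d(\theta)=(b\wedge1)/\sqrt2$.\qed

\subsection{Proof of Proposition~\ref{prop:qr}}

Write $L_\theta=g(h)$, where $g(h)=\rho_\tau(\xi-h)-\rho_\tau(\xi)$. Take $H=2g(h/2)$, $Q=g(h)-2g(h/2)$ and $F=2|\xi|$. Then $H$ is convex and, with $\tau'=\tau\wedge(1-\tau)$,
\[
H\ge-F,\qquad|H|\le|h|,\qquad H\ge\tau'|h|-3|\xi|.
\]
Since $\E g(h)=\int_0^h\{P(\xi\le s\mid X)-\tau\}\,ds$, we have
\[
\tfrac12f_0|h|(|h|\wedge\delta_0)\le\E g(h)\le\tfrac12f_1h^2,\qquad\E H\ge\tfrac14f_0|h|(|h|\wedge\delta_0).
\]

By convexity $Q\ge0$, and $Q=|\xi|\wedge(|h|-|\xi|)$ when $\xi$ lies between $0$ and $h$. With $s=|h|\wedge\delta_0$, it follows that $Q\ge s/4$ with conditional probability at least $f_0s/2$. For $\omega_0\le4$, this gives $\E e^{-\omega_0Q}\le1-\omega_0f_0s^2/16$. So \eqref{eq:light} holds with $r=2$ and $K=f_0\delta_0^2/16$.

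Let $c=f_0\delta_0/4<1$ and take $\omega_0\le f_0/4$. If $\omega_0|h|\le c$, the second term of \eqref{eq:heavy} vanishes. Also $\omega_0h^2\le\E H$, so the first term is at most $1$ by \eqref{eq:quad}. If $\omega_0|h|>c$, then $\omega_0H\ge\tau'c/2$ unless $6\omega_0|\xi|>\tau'c$. The left side of \eqref{eq:heavy} is then at most
\[
e^{-\tau'c/2}+\frac{6e\omega_0\sigma}{\tau'c}+10(2\omega_0\sigma)^{1+\gamma},
\]
which is below $1$ for a small enough constant $\omega_0$. So Condition~\ref{c:tail} holds. Finally, $m\vee v\le(1\vee f_1)Ph^2$, so Theorem~\ref{thm:main} applies with a constant multiple of $\eps_n$.\qed

\subsection{Proof of Proposition~\ref{prop:dens}}

Let $\mathsf h^2(\theta,\theta')=\int(\sqrt{p_\theta}-\sqrt{p_{\theta'}})^2$. Then $Pe^{-L_\theta/2}=1-d(\theta)^2/2$. So Condition~\ref{c:tail} holds with $H=F=0$, $\omega_0=1/2$, $K=1$, $r=2$ and $\gamma=1$. The loss is convex, and
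\[
\ell_\theta+\ell_{\theta'}-2\ell_{\bar\theta}=-2\log\int\sqrt{p_\theta p_{\theta'}}\ge\mathsf h^2(\theta,\theta')\ge\tfrac12d(\theta)^2-d(\theta')^2.
\]
So Condition~\ref{c:convex} holds with $\kappa=1/2$. With $h=\theta-\ts$, we have $L_\theta=-h+\log Pe^h$. Therefore $v\le\|h\|_\infty^2$, and $m=\log Pe^{h-Ph}\le\|h\|_\infty^2/2$ by Hoeffding's lemma. Apply Theorem~\ref{thm:main}(b) with $a\eps_n$ in place of $\eps_n$.\qed

\subsection{Proof of Proposition~\ref{prop:adapt}}

We apply Theorem~\ref{thm:mix} with $C\eps_n$ in place of $\eps_n$. By the preceding proofs, the constant $C$ can be chosen so that $G_n$ contains $\{\|\theta-\ts\|_\infty\le\eps_n\}$. Let $\Lambda_J$ be the prior given $J$. For $n\ge3$,
\[
e^{-J\log^2n}\le\pi_J\le e^{-(J-1)\log^2n}.
\]
Choose $J\asymp\eps_n^{-1/\alpha}$ with $BJ^{-\alpha}\le\eps_n/2$. For large $n$, this gives $\Pi(G_n)\ge\pi_Je^{-J\log n}$. Since $J\log^2n\asymp n\eps_n^2$, \eqref{eq:PM} holds.

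For \eqref{eq:comp}, take $c_J=0$. For large $n$ and all $J$,
\[
\Lambda_J(\|\theta\|_\infty\le\eps_n/a)\ge e^{-J\log n}\ge\pi_J^{1/(a+1)}e^{-n\eps_n^2},
\]
because $\log n\ge a+1$ and $n\eps_n^2\ge\log n$ eventually. There are $N\le1+\log_2n$ components, and $n\eps_n^2$ grows polynomially. So both bounds in Theorem~\ref{thm:mix} tend to zero for a large constant $M$.\qed

\end{document}
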